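\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Hyperbolic series of odd parity, a converse of Hurwitz-type
formulas, and $q$-zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical evaluations of hyperbolic series in terms of $\pi$ and the
lemniscate constant require a parity condition. We prove that this
condition is necessary. The series of the opposite parity cannot all be
expressed by any bounded number of constants, if the degrees and the
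numbers of digits in the formulas are to grow polynomially. The same holds
at every point of the upper half-plane. The main tool is a multiplicity
estimate for Eisenstein series of odd weight. As an application, we show
that odd $q$-zeta values at $q=1/b$, for large $b$, satisfy no algebraic
relation of degree $d$ with coefficients below $\exp(b^{c/d})$.
\end{abstract}

\section{Introduction}\label{sec-1}

Throughout, $\N$ denotes the set of positive integers and
$\N_0=\N\cup\{0\}$. The length $\|P\|$ of a polynomial $P$ is the sum of
the absolute values of its coefficients.

Hurwitz \cite{Hur} proved that
\[
 \sum_{(m,n)\in\Z^2\setminus\{(0,0)\}}\frac1{(m+ni)^{4k}}\in\Q\,\varpi^{4k}
 \quad(k\in\N),\qquad \varpi=\frac{\Gamma(1/4)^2}{2\sqrt{2\pi}}.
\]
Komori, Matsumoto and Tsumura \cite{KMT} found hyperbolic-sine analogues of
this formula, and used them to evaluate $q$-zeta functions at
$q=e^{-2\pi}$. The single series occurring there belong to the family
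\[
 S(a,r)=\sum_{m=1}^\infty m^a\eta_r(m\pi),\qquad
 \eta_r(x)=\begin{cases}1/(\sinh x)^r&(r\text{ even}),\\
 \cosh x/(\sinh x)^r&(r\text{ odd}),\end{cases}
\]
where $a\in\N_0$ and $r\ge2$. If $a+r$ is even, then
$S(a,r)\in\Q[1/\pi,\varpi^4]$ by Ramanujan's identities \cite{Ram}. For
instance (see \cite[Section 7]{KMT}),
\begin{equation}\label{1-1}
 S(0,2)=\frac16-\frac1{2\pi},\qquad
 S(0,4)=\frac{\varpi^4}{30\pi^4}-\frac{11}{90}+\frac1{3\pi}.
\end{equation}

No such formula is known when $a+r$ is odd, even for
$\sum m/(\sinh m\pi)^2$. These series come from the functions
\[
 Z_k(q)=\sum_{m=1}^\infty\frac{m^{k-1}q^m}{1-q^m}
 =\sum_{n=1}^\infty\sigma_{k-1}(n)q^n\qquad(k\in\N,\ |q|<1)
\]
with odd $k$, which are not quasimodular. For even $k$ the arithmetic of
$Z_k(q)$ is governed by Nesterenko's theorem \cite{Nes}. For odd $k$,
Erd\H{o}s \cite{Erd} proved that $Z_1(1/b)$ is irrational for integers
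$b\ge2$, and Krattenthaler, Rivoal and Zudilin \cite{KRZ} proved that
infinitely many of the $Z_k(1/b)$ are irrational. Their methods say nothing
at $q=e^{-2\pi}$. Nor do the recently announced results on periods
\cite{OAI} apply, because these numbers are not known to be periods.
Independence of the $Z_k$ as functions was studied by Zudilin \cite{Zud}
and Pupyrev \cite{Pup}.

One may ask whether the missing formulas exist, perhaps with a few new
constants besides $\pi$ and $\varpi$. Our aim is to show that they do not.
We say that finitely many complex numbers $a_j$ have an \emph{evaluation of
size} $(t,d,h)$ if
\[
 a_j=Q_j(x)/Q(x)\quad\text{for all }j,
\]
where $x\in\C^t$, $Q(x)\ne0$, and $Q,Q_j\in\Z[X_1,\dots,X_t]$ have degree
at most $d$ and length at most $e^h$. A sequence $(a_j)_{j\ge0}$ is
\emph{of Hurwitz type} if there are $t$ and $C$ such that $a_0,\dots,a_J$
have an evaluation of size $(t,J^C,J^C)$ for infinitely many $J$. The
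constants $x$ are arbitrary, and may even change with $J$. The even zeta
values and the sums of Hurwitz are examples.

Our main result (Theorem \ref{T-main}) decides, at every point of the
punctured unit disc, which linear combinations of the $Z_k$ and their
derivatives have a sequence of derivatives of Hurwitz type. At
$q=e^{-2\pi}$ it gives the following.

\begin{theorem}\label{T-1-1}
Let $t\in\N$ and $C>0$. For every sufficiently large $J$, the numbers
\[
 S(a,r)\qquad(0\le a\le J,\ 2\le r\le J,\ a+r\text{ odd})
\]
have no evaluation of size $(t,J^C,J^C)$.
\end{theorem}

Thus no finite list of constants, whether or not it includes $\pi$,
$e^\pi$, $\varpi$ or $\zeta(3)$, does for the odd series what $\pi$ and
$\varpi$ do for the even ones. This is a statement about the whole family,
with a restriction on the size. We have not been able to remove that
restriction, and we do not prove the irrationality of any individual series.

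Nesterenko's method needs a bound for the order of vanishing at $q=0$,
which he obtains from Ramanujan's differential equations. There are no such
equations in odd weight. We prove a bound (Theorem \ref{T-mult}) from the
failure of modularity instead. After the preparation in Section
\ref{sec-2}, the two theorems are stated in Section \ref{sec-3} and proved
in Sections \ref{sec-4} and \ref{sec-5}. Examples are given in Section
\ref{sec-6}.

In Section \ref{sec-7} we apply the same bound to the $q$-zeta function
$\zeta_q(s)$ of Kaneko, Kurokawa and Wakayama \cite{KKW}. For example, if
$k\ge3$ is odd and $\zeta_{1/b}(k)$ is algebraic of degree $d$, with $b$
large in terms of $k$ and $d$, then its minimal polynomial has length
greater than $\exp(b^{c/d})$, where $c=c(k)>0$ (Theorem \ref{T-qzeta}).

\section{Preliminaries}\label{sec-2}

\subsection{Lambert series}
Put $\delta=q\,d/dq$, and let $\mathcal L$ be the space of finite sums
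\[
 f=\sum_{k\ge1,\ j\ge0}c_{k,j}\,\delta^jZ_k\qquad(c_{k,j}\in\Q).
\]
The $c_{k,j}$ are determined by $f$. Indeed, for distinct primes $p,p'$ the
coefficient of $q^{pp'}$ in $\delta^jZ_k$ is
$(p^j+p^{j+k-1})(p'^j+p'^{j+k-1})$, and these polynomials in $p,p'$ are
linearly independent. The \emph{odd part} of $f$ is the sum of the terms
with odd $k$. The coefficients of $f$ grow polynomially, so for some
$\kappa=\kappa(f)>0$ we have
\begin{equation}\label{growth}
 |f(q)|\le y^{-\kappa}\qquad(|q|\le e^{-y},\ 0<y\le1/2).
\end{equation}

\subsection{Period functions}
Let $\C'=\C\setminus(-\infty,0]$, with the principal branch of the
logarithm, and let
\[
 \Omega=\{z\ne0:|\arg z|<\pi/4\},\qquad
 \Sigma=\{z\ne0:|\arg z|<3\pi/4\}.
\]
For $\Im\tau>0$ put $g_k(\tau)=Z_k(e^{2\pi i\tau})$ and
\begin{equation}\label{psi}
 \psi_k(\tau)=g_k(\tau)-\tau^{-k}g_k(-1/\tau).
\end{equation}
The continuation of $\psi_k$ is known (Lewis and Zagier \cite{LZ}, Bettin
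and Conrey \cite{BC}). We include the proof because we need a bound.

\begin{lemma}\label{L-psi}
The function $\psi_k$ extends holomorphically to $\C'$, and for
$j\in\N_0$,
\[
 \psi_k^{(j)}(\tau)=O\bigl((|\tau|+|\tau|^{-1})^{k+j+1}\bigr)
 \qquad(\tau\in\Sigma).
\]
\end{lemma}

\begin{proof}
Let $\Lambda(s)=(2\pi)^{-s}\Gamma(s)\zeta(s)\zeta(s-k+1)$. By Mellin
inversion,
\begin{align*}
 g_k(\tau)&=\frac1{2\pi i}\int_{(k+1/2)}
   \Lambda(s)e^{\pi is/2}\tau^{-s}\,ds,\\
 \tau^{-k}g_k(-1/\tau)&=\frac{(-i)^k}{2\pi i}\int_{(-1/2)}
   \Lambda(k-s)e^{\pi is/2}\tau^{-s}\,ds.
\end{align*}
Move the first path to $\Re s=-1/2$. The sum $R_k(\tau)$ of the residues is
a linear combination of $1$, $\tau^{-1}$, $\tau^{-1}\log\tau$ and
$\tau^{-k}$. The functional equation of $\zeta(s)$ gives
\[
 \Lambda(k-s)=\frac{\cos(\pi s/2)}{\cos(\pi(s-k)/2)}\,\Lambda(s).
\]
For even $k$ the two integrals therefore cancel, and $\psi_k=R_k$. For odd
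$k$ we have $(-i)^k\Lambda(k-s)=-i\cot(\pi s/2)\Lambda(s)$, whence
\[
 \psi_k(\tau)=R_k(\tau)+\frac1{2\pi}\int_{(-1/2)}
 \frac{\Lambda(s)}{\sin(\pi s/2)}\,\tau^{-s}\,ds.
\]
The integrand is $O(|\tau|^{1/2}|s|^ce^{-(\pi-|\arg\tau|)|\Im s|})$ for
some $c$. This gives the continuation, and the bound follows by
differentiating under the integral sign.
\end{proof}

Put $\phi_k=\tau^2\psi_k'+k\tau\psi_k$. The parity of $k$ enters our
argument only through the next lemma.

\begin{lemma}\label{L-phi}
If $k$ is odd, then $\phi_k$ is not a polynomial.
\end{lemma}

\begin{proof}
For odd $k$, \eqref{psi} gives
$2g_k(\tau)=\psi_k(\tau)+\tau^{-k}\psi_k(-1/\tau)$. Also
$(\tau^k\psi_k)'=\tau^{k-2}\phi_k$. If $\phi_k$ were a polynomial, then
$\psi_k$, and hence $g_k$, would lie in $\C(\tau)+\C(\tau)\log\tau$. This
is impossible, since $g_k(iy)\sim e^{-2\pi y}$ as $y\to\infty$.
\end{proof}

\section{A converse of Hurwitz-type formulas}\label{sec-3}

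We now state our main results.

\begin{theorem}\label{T-main}
Let $f\in\mathcal L$ and $q_0\in\C$ with $0<|q_0|<1$. Put
$a_j=(\delta^jf)(q_0)$.
\begin{enumerate}
\item[\rm(i)] The sequence $(a_j)$ is of Hurwitz type if and only if the
odd part of $f$ is zero.
\item[\rm(ii)] Assume that the odd part is not zero and that $q_0$ is
algebraic. Let $t\in\N$, $C>0$ and $0<\varepsilon<1$. Then, for every
sufficiently large $J$, the numbers $a_0,\dots,a_J$ have no evaluation of
size $(t,J^C,\exp(J^{1-\varepsilon}))$.
\end{enumerate}
\end{theorem}

In (ii) the coefficients of the formulas are allowed to be doubly
exponential in $J^{1-\varepsilon}$. The proof rests on the following
multiplicity estimate.

\begin{theorem}\label{T-mult}
Let $f_1,\dots,f_N\in\mathcal L$ have linearly independent odd parts. There
is $A\ge1$ such that, for every $D\ge2$ and every non-zero
$P\in\C[X_0,\dots,X_N]$ of total degree at most $D$,
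\[
 \operatorname{ord}_{q=0}P(q,f_1(q),\dots,f_N(q))\le D^A.
\]
\end{theorem}

\begin{remark}
For $Z_2,Z_4,Z_6$, Nesterenko \cite{Nes} proved the optimal bound $O(D^4)$.
Our exponent is far from optimal, but any polynomial bound suffices here,
because only its logarithm enters Proposition \ref{P-zero}.
\end{remark}

\section{Proof of Theorem \ref{T-mult}}\label{sec-4}

Suppose that $P(q,f_1,\dots,f_N)$ vanishes to a very high order. Then it is
small at many points $\gamma\tau_0$, where $\gamma\in SL_2(\Z)$ is given by
a continued fraction. We interpolate in the partial quotients and find that
$P$ is small on an open subset of $\C^{N+1}$, which is impossible.
Constants in this section may depend on $f_1,\dots,f_N$.

Choose $K$ and $n$ so that the $f_i$ involve only $\delta^jZ_k$ with
$k\le K$ and $j\le n$. Let $\mathcal J=\C'\times\C^{K(n+1)}$. We regard a
point $(\tau,y)$ of $\mathcal J$ as the $n$-jet at $\tau$ of germs
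$h_1,\dots,h_K$, so that $y_{k,j}=h_k^{(j)}(\tau)$. For $\Im\tau>0$ let
$\mathbf g(\tau)\in\mathcal J$ be the jet of $g_1,\dots,g_K$. Since
$\delta=(2\pi i)^{-1}d/d\tau$, there are linear forms $\lambda_i$ such that
the map
\[
 \Pi(\tau,y)=(e^{2\pi i\tau},\lambda_1(y),\dots,\lambda_N(y))
\]
sends $\mathbf g(\tau)$ to $(q,f_1(q),\dots,f_N(q))$, where
$q=e^{2\pi i\tau}$. By assumption, the $\lambda_i$ remain linearly
independent when restricted to the coordinates with odd $k$.

For $u\in\C$ put $T_u(\tau,y)=(\tau+u,y)$. Let $U_u(\tau,y)$ be the jet at
$\tau'=\tau/(u\tau+1)$ of the germs
\begin{equation}\label{U}
 w\longmapsto\psi_k(w)+(1-uw)^{-k}(h_k-\psi_k)\Bigl(\frac w{1-uw}\Bigr).
\end{equation}
Both maps are defined and holomorphic whenever the new base point lies in
$\C'$. Note that $T_u$ adds $u$ to $\tau$, while $U_u$ adds $u$ to
$1/\tau$. By \eqref{psi} and the periodicity of $g_k$,
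\begin{equation}\label{invariance}
 T_u\mathbf g(\tau)=\mathbf g(\tau+u),\qquad
 U_u\mathbf g(\tau)=\mathbf g(\tau')\qquad(u\in\N).
\end{equation}
Let $\tau_0=e^{\pi i/8}$. To a word $\Phi^{(1)},\dots,\Phi^{(l)}$ in the
letters $T,U$ we attach the map
\[
 \Theta(u_1,\dots,u_l)
 =\Phi^{(l)}_{u_l}\circ\dots\circ\Phi^{(1)}_{u_1}(\mathbf g(\tau_0)).
\]
It is holomorphic on $\Omega^l$, because $\Omega$ is stable under addition
and inversion. Let $\Delta=\{u:|u-2|\le1\}\subset\Omega$. We need three
lemmas.

\begin{lemma}\label{L-open}
There is a word with $\Phi^{(l)}=U$ such that $\Pi(\Theta(\Delta^l))$
contains an open ball of $\C^{N+1}$.
\end{lemma}

\begin{lemma}\label{L-bound}
Fix such a word. Let $1\le i\le l$, and let $u_1,\dots,u_{i-1}\in\Delta$,
$u_i\in\Sigma$ and $u_{i+1},\dots,u_l\in\N$. Then $\Theta(u)$ is defined
and holomorphic in $u_i$, and the coordinates of $\Pi(\Theta(u))$ are
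bounded by $\prod_j(2+|u_j|)^{c_0}$, with a constant $c_0\in\N$.
\end{lemma}

\begin{lemma}\label{L-interp}
There are absolute constants $c_1,c_2,L_0>0$ with the following property.
Let $E,L\in\N$, $L\ge L_0$ and $B\ge1$. Let $G$ be holomorphic on $\Sigma$,
with $|G(u)|\le B(2+|u|)^E$ there and $|G(m)|\le e^{-L^2}$ for
$m=1,\dots,L$. Then
\[
 |G(u)|\le Bc_1^E\exp(-c_2L^{1/3})\qquad(u\in\Delta).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L-open}]
For a polynomial $a(\tau)$ and a tuple $\chi=(\chi_k)$ of holomorphic
functions on $\C'$, put
\[
 V(a,\chi)=a\frac\partial{\partial\tau}
 +\sum_{k=1}^K\Bigl(\chi_k-\frac k2a'y_{k,0}\Bigr)
 \frac\partial{\partial y_{k,0}}.
\]
We use the same symbol for its prolongation to $\mathcal J$; prolongation
preserves Lie brackets \cite[Section 2.3]{Olv}. The derivatives of $T_u$
and $U_u$ at $u=0$ are $V_T=V(1,0)$ and $V_U=V(-\tau^2,-\phi)$, where
$\phi=(\phi_k)$. On $\mathcal J$ we have
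\begin{equation}\label{prolong}
 V_T=\frac\partial{\partial\tau},\qquad
 V(0,\chi)=\sum_{k,j}\chi_k^{(j)}(\tau)\frac\partial{\partial y_{k,j}}.
\end{equation}

Let $\mathfrak g$ be the complex Lie algebra generated by $V_T$ and $V_U$,
and let $\mathfrak n=\{\chi:V(0,\chi)\in\mathfrak g\}$. Write
$\partial=d/d\tau$, and let $Y$ act on the $k$th component as
$\tau^2\partial+k\tau$. Direct calculation gives
\[
 [V_T,V(a,\chi)]=V(a',\partial\chi),\qquad
 [V_U,V(0,\chi)]=-V(0,Y\chi).
\]
Hence $\mathfrak n$ contains $\partial^3\phi$ and is stable under
$\partial$ and $Y$. On the $k$th component, $H=[\partial,Y]$ equals
$2\tau\partial+k$, and
\[
 H^2-2H-4Y\partial=k(k-2).
\]
These scalars are distinct for distinct $k\in\N$. So $\mathfrak n$ is the
direct sum of its components $\mathfrak n_k$.

Let $k$ be odd. By Lemma \ref{L-phi}, $\mathfrak n_k\ne0$. Suppose that it
has finite dimension. Since $[H,\partial]=-2\partial$, the operator
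$\partial$ is nilpotent on it, so $1\in\mathfrak n_k$. Then it contains
$Y^j1=k(k+1)\cdots(k+j-1)\tau^j$ for all $j$, a contradiction. We can
therefore choose $n+1$ linearly independent functions in $\mathfrak n_k$.
Let $W(\tau)$ be the product of their Wronskians over the odd $k\le K$.
Then $W\not\equiv0$. By \eqref{prolong}, at every point with $W(\tau)\ne0$
the span of $\mathfrak g$ contains
\begin{equation}\label{span}
 \partial/\partial\tau\quad\text{and}\quad
 \partial/\partial y_{k,j}\quad(k\text{ odd},\ 0\le j\le n).
\end{equation}

The rest is Krener's argument for Chow's theorem \cite{Kre}. Choose a word
for which the generic rank $\varrho$ of $\Theta$ is maximal. Adding a
letter does not lower the rank, so we may assume $\Phi^{(l)}=U$. The base
point of $\Theta(u)$ is not constant. Hence there is an interior point
$u^*$ of $\Delta^l$ at which $\Theta$ has rank $\varrho$ and $W$ does not
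vanish at the base point. The image of a small neighbourhood of $u^*$ is a
submanifold $\mathcal S$ of dimension $\varrho$.

Suppose that $V_T$ is not tangent to $\mathcal S$ at $\Theta(u)$, for some
$u$ in this neighbourhood. Then $(u,v)\mapsto T_v\Theta(u)$ has rank
$\varrho+1$ at $v=0$, and hence at small $v>0$. This contradicts the choice
of the word. The same applies to $V_U$. Thus all of $\mathfrak g$ is
tangent to $\mathcal S$, and the tangent space at $\Theta(u^*)$ contains
the vectors \eqref{span}. Their images under $d\Pi$ span $\C^{N+1}$. So
$\Pi\circ\Theta$ is a submersion at $u^*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-bound}]
The complement of $\Sigma$ is the convex cone $-\overline\Omega$. Therefore
\begin{equation}\label{cone}
 z+w\in\Sigma,\qquad|z+w|\ge\operatorname{dist}(z,\partial\Omega)
 \qquad(z\in\Omega,\ w\in\Sigma).
\end{equation}
Let $\tau_j$ be the base point after $j$ steps, so that
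$\tau_j^{\pm1}=\tau_{j-1}^{\pm1}+u_j$, with the upper sign for $T$ and the
lower sign for $U$. For $j<i$, the points $\tau_j$ and $1/\tau_j$ stay in a
compact subset of $\Omega$. Apply \eqref{cone} with
$z=\tau_{i-1}^{\pm1}$ at the $i$th step, and with $z=u_j$ at the later
steps. Since $\Sigma$ is stable under inversion, all $\tau_j$ lie in
$\Sigma$, and all the sums $\tau_{j-1}^{\pm1}+u_j$ are bounded away from
$0$. It follows that
\[
 |\tau_j|+|\tau_j|^{-1}=O(1+|u_1|+\dots+|u_l|).
\]
As the last letter is $U$, the point $\tau_l$ is bounded, and so is
$e^{2\pi i\tau_l}$. Finally, differentiate \eqref{U} and use
$(1-u\tau')^{-1}=\tau/\tau'$. The $y$-coordinates of $U_u(\tau,y)$ are
fixed polynomials in $y$, $u$, $\tau/\tau'$ and the derivatives of the
$\psi_k$ at $\tau$ and $\tau'$. Lemma \ref{L-psi} now gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-interp}]
This is a quantitative form of Carlson's theorem. The map $w=u^{2/3}$ sends
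$\Sigma$ onto the half-plane $\Re w>0$. There
$G_1(w)=G(w^{3/2})(1+w)^{-2E}$ is bounded by $3^EB$. Put $w_m=m^{2/3}$,
$\beta_m(w)=(w-w_m)/(w+w_m)$ and
\[
 R(w)=\sum_{m=1}^LG_1(w_m)\prod_{\substack{1\le m'\le L\\m'\ne m}}
 \frac{\beta_{m'}(w)}{\beta_{m'}(w_m)}.
\]
We have $|\beta_{m'}(w)|\le1$, and $|\beta_{m'}(w_m)|\ge1/(3L)$ for
$m'\ne m$. Hence $|R|\le(3L)^Le^{-L^2}\le e^{-L}$ for large $L$. The
function $G_1-R$ vanishes at $w_1,\dots,w_L$, so Schwarz's lemma gives
\[
 |G_1(w)|\le e^{-L}+(3^EB+1)\prod_{m=1}^L|\beta_m(w)|.
\]
On the image of $\Delta$,
\[
 |\beta_m(w)|^2=1-\frac{4w_m\Re w}{|w+w_m|^2}\le\exp(-cm^{-2/3})
\]
with an absolute constant $c>0$. Since $\sum_{m\le L}m^{-2/3}\ge L^{1/3}$,
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-mult}]
We may assume that $\|P\|=1$ and, by enlarging $A$ afterwards, that $D$ is
a large integer. Put $F(q)=P(q,f_1(q),\dots,f_N(q))$ and
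$G=P\circ\Pi\circ\Theta$. Define $L_{l+1}=D^2$ and $L_i=L_{i+1}^7$. For
$1\le i\le l+1$ consider the statement
\begin{quote}
$(*_i)$\quad $|G(u)|\le\exp(-L_i^2)$ whenever $u_j\in\Delta$ for $j<i$ and
$u_j\in\{1,\dots,L_j\}$ for $j\ge i$.
\end{quote}
Assume $(*_i)$ with $i\le l$. By Lemma \ref{L-bound}, we can apply Lemma
\ref{L-interp} in the variable $u_i$, with $L=L_i$, $E=c_0D$ and
$B=(5+L_{i+1})^{lc_0D}$. For $u_i\in\Delta$ it gives
\[
 \log|G(u)|\le O(D\log L_{i+1})-c_2L_{i+1}^{7/3}\le-L_{i+1}^2.
\]
Thus $(*_i)$ implies $(*_{i+1})$. But $(*_{l+1})$ is false. It would give
$|P|\le\exp(-D^4)$ on the fixed ball of Lemma \ref{L-open}, and then
$\|P\|\le\exp(O(D)-D^4)<1$ by Cauchy's inequalities.

Hence $(*_1)$ is false. By \eqref{invariance}, there is
$\gamma\in SL_2(\Z)$, with entries at most $(1+L_1)^l$, such that
\[
 |F(q_1)|>\exp(-L_1^2),\qquad q_1=e^{2\pi i\gamma\tau_0}.
\]
In particular $M=\operatorname{ord}_{q=0}F$ is finite. Put $y=L_1^{-3l}$.
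Since $\Im\gamma\tau_0\ge\frac14(1+L_1)^{-2l}\Im\tau_0$, we have
$|q_1|\le e^{-2y}$. Schwarz's lemma on $|q|\le e^{-y}$ and \eqref{growth}
give $|F(q_1)|\le e^{-yM}y^{-\kappa D}$. Therefore
\[
 M\le y^{-1}\bigl(L_1^2+\kappa D\log(1/y)\bigr),
\]
which is bounded by a fixed power of $D$.
\end{proof}

\section{Zeros in the unit disc and proof of Theorem \ref{T-main}}
\label{sec-5}

We first pass from the origin to the other points of the disc. The use of
the integrality of the leading coefficient goes back to Barr\'e-Sirieix,
Diaz, Gramain and Philibert \cite{BDGP} and to Nesterenko \cite{Nes}.
Theorem \ref{T-1-1} is proved at the end of this section.

\begin{prop}\label{P-zero}
Let $f_1,\dots,f_N\in\mathcal L\cap\Z[[q]]$ have linearly independent odd
parts. There is $c_3>0$ with the following property. Let $L,D\in\N$, and
let $P\in\Z[X_0,\dots,X_N]$ be non-zero, of degree less than $L$ in $X_0$
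and of total degree at most $D$ in the other variables. If
$F(q)=P(q,f_1(q),\dots,f_N(q))$ has a zero of order $\mu$ at $q_0$, where
$0<|q_0|<1$, then
\[
 \mu\Bigl(\log\frac1{|q_0|}-\frac1{L+D}\Bigr)
 \le\log\|P\|+c_3D\log(L+D).
\]
\end{prop}

\begin{proof}
We may assume that the left-hand side is positive. Put $y=(L+D)^{-A}$. By
Theorem \ref{T-mult}, $F=q^MF_1$, where $M\le1/y$ and $F_1(0)$ is a
non-zero integer. On $|q|=e^{-y}$ we have
$|F_1|\le e\|P\|y^{-\kappa D}$ by \eqref{growth}. Jensen's formula gives
\[
 \mu\bigl(\log(1/|q_0|)-y\bigr)\le1+\log\|P\|+\kappa AD\log(L+D).\qedhere
\]
\end{proof}

Thus the order of a zero is $O(D\log D)$ when $L=1$ and $P$ has bounded
coefficients, although $P$ has about $D^N$ of them and $N$ is at our
disposal. An evaluation would let us exceed this bound by the box
principle. A similar count of values is used in algebraic complexity theory
\cite{SS}.

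\begin{proof}[Proof of Theorem \ref{T-main}]
Suppose first that the odd part of $f$ is zero. By \cite{Ram}, the ring
$\Q[Z_2,Z_4,Z_6]$ contains $f$ and is stable under $\delta$. By induction
there is $v\in\N$ such that $v^{j+1}\delta^jf$ is an integer polynomial in
$Z_2,Z_4,Z_6$ of degree $O(j)$ and length $\exp(O(j\log j))$ for $j\ge2$.
So $(a_j)$ is of Hurwitz type.

Now suppose that the odd part is not zero. We may assume that
$f\in\Z[[q]]$ and $C\ge1$. Let $J$ be large, and suppose that
$a_j=Q_j(x)/Q(x)$ $(0\le j\le J)$ is an evaluation of size $(t,J^C,h)$. We
treat two cases together:
\begin{enumerate}
\item[(I)] $h=J^C$; here we put $L=1$ and $\varepsilon=1/2$.
\item[(II)] $q_0$ is algebraic and $h=\exp(J^{1-\varepsilon})$; here we
put $L=\lceil h\rceil$.
\end{enumerate}
Put $C_1=(C+1)(t+1)+2$, fix an integer $N>2C_1/\varepsilon$, and let
\[
 D=\lfloor J^{\varepsilon/2}\rfloor,\qquad\nu=\binom{D+N}N.
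\]
In both cases $h\le LJ^C$ and $\log(L+D)\le2J^{1-\varepsilon}$. The odd
parts of $f,\delta f,\dots,\delta^{N-1}f$ are linearly independent, as one
sees from the highest derivatives occurring in them.

Consider the $2^{L\nu}$ polynomials $P$ with coefficients in $\{0,1\}$ and
degrees as in Proposition \ref{P-zero}, and put
$F=P(q,f,\delta f,\dots,\delta^{N-1}f)$. For $0\le s\le J-N$ we have
\[
 \delta^sF=P_s(q,f,\delta f,\dots,\delta^Jf),
\]
where $P_s$ is an integer polynomial with the same bounds on its degrees,
and $\|P_s\|\le L\nu(L+D)^J$.

In case (II), let $m$ and $v$ be the degree and the leading coefficient of
the minimal polynomial of $q_0$ over $\Z$. In case (I), put $m=v=1$. In
either case, each $v^Lq_0^{\,i}$ with $0\le i<L$ is an integral combination
of $1,q_0,\dots,q_0^{m-1}$ with coefficients $\exp(O(L))$. Hence
$v^LQ(x)^D(\delta^sF)(q_0)$ is the value at $(q_0,x)$ of an integer
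polynomial of degree less than $m$ in the first variable and at most
$J^{C+1}$ in the others. The logarithm of its length is at most
\[
 \log\bigl(L\nu(L+D)^J\bigr)+Dh+O(L)=O(LJ^{C+1}).
\]
Such a polynomial has $O(J^{(C+1)t})$ coefficients. So the vector
\[
 \bigl((\delta^sF)(q_0)\bigr)_{0\le s\le J-N}
\]
takes at most $\exp(LJ^{C_1})$ values as $P$ varies.

Since $\nu\ge D^N/N!$ and $N\varepsilon/2>C_1$, two polynomials give the
same vector. Their difference is non-zero and has length at most $L\nu$,
and the corresponding function has a zero of order greater than $J-N$ at
$q_0$. Proposition \ref{P-zero} now yields
\[
 J=O\bigl(\log(L\nu)+D\log(L+D)\bigr)=O(J^{1-\varepsilon/2}).
\]
The implied constants do not depend on $J$ or $x$, so this is impossible
for large $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-1-1}]
Take $f=\delta Z_1$ and $q_0=e^{-2\pi}$. Since
$\sum_{n\ge1}ne^{-2nx}=\eta_2(x)/4$, we have
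\[
 a_j=\sum_{m,n\ge1}(mn)^{j+1}e^{-2\pi mn}
 =\frac{(-1)^j}{2^{j+2}}\sum_{m=1}^\infty m^{j+1}\eta_2^{(j)}(m\pi).
\]
Now $\eta_r'=-r\eta_{r+1}$ for even $r$, and
$\eta_r'=-r\eta_{r+1}-(r-1)\eta_{r-1}$ for odd $r$. Hence $2^{j+2}a_j$ is
an integral combination of the $S(j+1,r)$ with $2\le r\le j+2$ and
$r\equiv j\pmod2$, and the absolute values of its coefficients add up to at
most $2^j(j+1)!$. An evaluation as in the theorem would therefore give one
of size $(t,J^C,J^C+O(J\log J))$ for $a_0,\dots,a_{J-2}$. By Theorem
\ref{T-main}(i), this is possible for only finitely many $J$.
\end{proof}

\section{Examples}\label{sec-6}

\begin{example}
For $r\in\N$ consider the Lambert series
\[
 F_r(q)=\sum_{m=1}^\infty\frac{q^m}{m^r(1-q^m)}.
\]
For odd $r\ge3$ it occurs in Ramanujan's formula for $\zeta(r)$. We have
$\delta^rF_r=Z_{r+1}$, and finitely many terms of a sequence can always be
added to the constants $x$. So, at any $q_0$ with $0<|q_0|<1$, the sequence
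$((\delta^jF_r)(q_0))_{j\ge0}$ is of Hurwitz type if and only if $r$ is
odd.
\end{example}

\begin{example}
Let $\mathcal M(q)=\prod_{n\ge1}(1-q^n)^{-n}$ be MacMahon's generating
function for plane partitions. Then $\delta\log\mathcal M=Z_3$. For
$j\ge1$, the function $\mathcal M^j\delta^j\log\mathcal M$ is a homogeneous
integer polynomial of degree $j$ in
$\mathcal M,\dots,\delta^j\mathcal M$, of length at most $2^jj!$. Hence
$((\delta^j\mathcal M)(q_0))_{j\ge0}$ is not of Hurwitz type at any such
$q_0$. For ordinary partitions the logarithmic derivative is $Z_2$, and the
corresponding sequence is of Hurwitz type at every such $q_0$.
\end{example}

\section{Values of $q$-zeta functions at odd integers}\label{sec-7}

The $q$-zeta function of \cite{KKW} is
\[
 \zeta_q(s)=(1-q)^s\sum_{m=1}^\infty\frac{q^{m(s-1)}}{(1-q^m)^s}.
\]
It has a pole at $s=1$, where we use $Z_1(q)$ instead. The odd values at
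$q=1/b$ are expected to be algebraically independent (compare \cite{Zud}).
We can exclude all relations up to a doubly exponential bound in $\log b$.

\begin{theorem}\label{T-qzeta}
For each $N\in\N$ there is $c>0$ with the following property. Let $d\in\N$,
let $b\ge b_0(N,d)$ be an integer, and put $q=1/b$. If a non-zero
$R_0\in\Z[X_1,\dots,X_N]$ of degree at most $d$ vanishes at
\[
 \bigl(Z_1(q),\zeta_q(3),\zeta_q(5),\dots,\zeta_q(2N-1)\bigr),
\]
then $\|R_0\|>\exp(b^{c/d})$.
\end{theorem}

\begin{proof}
Put $f_1=Z_1$ and, for $2\le i\le N$,
\[
 f_i=(1-q)^{1-2i}\zeta_q(2i-1)=\sum_{m,n\ge1}\binom n{2i-2}q^{mn}.
\]
Then $f_i\in\Z[[q]]$, and $f_i$ is $Z_{2i-1}/(2i-2)!$ plus a rational
combination of the $Z_k$ with $k<2i-1$. So Proposition \ref{P-zero}
applies. Let $\xi=(f_1(1/b),\dots,f_N(1/b))$. After clearing denominators
we have $R(\xi)=0$, with a non-zero integer polynomial $R$ of degree at
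most $d$ and length at most $e^h$, where $h=\log\|R_0\|+2Nd\log b$. Put
\[
 D=8Nd,\qquad\nu=\binom{D+N}N,\qquad L=\lceil\nu(h+2)\rceil.
\]

Let $vX^\alpha$ be the leading term of $R$ in the graded lexicographic
order. Call a monomial of degree at most $D$ \emph{reduced} if it is not
divisible by $X^\alpha$. The number of reduced monomials is at most
\[
 \nu-\binom{D-d+N}N\le\frac{Nd}D\,\nu=\frac\nu8.
\]
Given an integer polynomial $P_1$ of degree at most $D$, run through the
$\nu$ monomials in decreasing order. At each step multiply by $v$ and, if
the monomial is not reduced, cancel it by subtracting a multiple of $R$.
Each step multiplies the length by at most $e^h$. We obtain an integral
combination $P_1^*$ of reduced monomials with
\[
 P_1^*(\xi)=v^\nu P_1(\xi),\qquad\|P_1^*\|\le e^{\nu h}\|P_1\|.
\]

There are more than $b^{L\nu/2}$ polynomials $P$ with degrees as in
Proposition \ref{P-zero} and integer coefficients in $[0,\sqrt b]$. For
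each of them put $P_1=b^{L-1}P(1/b,X_1,\dots,X_N)$. If $b\ge3$, then
$\|P_1\|\le\nu b^L$, so each coefficient of $P_1^*$ has at most
$3\nu e^{\nu h}b^L\le b^{2L}$ possible values. Thus there are at most
$b^{L\nu/4}$ possibilities for $P_1^*$. Taking a difference, we find a
non-zero $P$ with $P(1/b,\xi)=0$ and $\|P\|\le L\nu\sqrt b$. Proposition
\ref{P-zero} gives
\[
 \log b-1\le\log(L\nu\sqrt b)+c_3D\log(L+D).
\]
Since $\nu\le L$, it follows that $\log b\le c_4d\log(L+D)$, where $c_4$
depends only on $N$. Finally $L+D=O(\log\|R_0\|+\log b)$, with an implied
constant depending only on $N$ and $d$. This proves the theorem with
$c=1/(2c_4)$.
\end{proof}

\end{document}
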